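\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\cH{{\mathcal H}}
\def\be{{\mathbf e}}
\def\ba{{\mathbf a}}
\def\ord{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[$4$-point Hurwitz numbers and complementary ramification]
{$4$-point Hurwitz numbers in characteristic $p$ and complementary
ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bouw and Osserman for the number
of tame genus-$0$ pure-cycle covers of degree $p$ with four generic branch
points in characteristic $p$. An explicit substitution turns these covers
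into covers of degree $p-2$ with the same branch points, where the count is
the same as over the complex numbers. The argument also gives the number of
covers for every special position of the branch points, and the generic
count extends to all higher degrees, provided the ramification indices are
less than $p$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of rational functions with
prescribed branching over an algebraically closed field $k$ of
characteristic $p>0$. Fix distinct points $Q_1,\dots,Q_r$ of $\PP^1$. A
separable cover $f:\PP^1\to\PP^1$ has {\em type} $(d;e_1,\dots,e_r)$ if its
degree is $d$ and its ramification consists of a single point of index
$e_i\geq 2$ above each $Q_i$. Covers are counted up to automorphisms of the
source. Over $\CC$ their number is the {\em Hurwitz number}
$h(d;e_1,\dots,e_r)$. If the $e_i$ are prime to $p$, their number in
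characteristic $p$, for generic $Q_i$, is the {\em $p$-Hurwitz number}
$h_p(d;e_1,\dots,e_r)$.

By a theorem of Grothendieck, the two numbers agree when $d<p$. From degree
$p$ onwards, covers can be lost on reduction modulo $p$. Osserman settled
the case $r=3$ in \cite{os1} and \cite{os2}. For $r=4$ and $d=p$, the answer
is the main theorem of Bouw and Osserman (\cite{bo}, Theorem 1.1), and our
purpose is to give a simpler proof of it.

\begin{thm}[Bouw--Osserman]\label{thm:main}
Let $e_1,\dots,e_4$ be integers with $2\leq e_i<p$ and $\sum_i e_i=2p+2$.
Then
\[
h_p(p;e_1,e_2,e_3,e_4)=h(p;e_1,e_2,e_3,e_4)-p.
\]
\end{thm}

The proof starts from a numerical coincidence. Liu and Osserman \cite{lo}
showed that $h(d;e_1,\dots,e_4)=\min_i e_i(d+1-e_i)$. Since
\begin{equation}\label{eq:identity}
e(p+1-e)-p=(p-e)(e-1),
\end{equation}
the right-hand side in Theorem \ref{thm:main} is the value of their formula
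for the type $(p-2;p-e_1,\dots,p-e_4)$. This type has degree less than $p$,
so Grothendieck's theorem applies to it. We match covers of the two types by
an explicit substitution which preserves the branch points. The matching
misses at most one cover, which can be written down, and so we obtain a
sharper statement.

\begin{thm}\label{thm:sharp}
Let $e_1,\dots,e_4$ be as in Theorem \ref{thm:main}, and let
$c(t)\in\FF_p[t]$ be the coefficient of $x^{p-1}$ in
\[
x^{p-e_1}(x-1)^{p-e_2}(x-t)^{p-e_3}.
\]
Then $c$ is not the zero polynomial. For every
$\lambda\in k\setminus\{0,1\}$, the number of covers of type
$(p;e_1,e_2,e_3,e_4)$ over $k$ branched at $(0,1,\lambda,\infty)$ is
\[
\begin{cases}
h(p;e_1,e_2,e_3,e_4)-p & \text{if } c(\lambda)\neq 0,\\
h(p;e_1,e_2,e_3,e_4)-p-1 & \text{if } c(\lambda)=0.
\end{cases}
\]
\end{thm}

An equivalent statement is announced without proof in \cite{bo}, Remark
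8.3. The substitution works in any degree, and one further lemma yields the
following generalization.

\begin{thm}\label{thm:general}
Let $d\geq p$, and let $e_1,\dots,e_4$ be integers with $2\leq e_i<p$ and
$\sum_i e_i=2d+2$. Then
\[
h_p(d;e_1,e_2,e_3,e_4)=\max\{0,\ h(d;e_1,e_2,e_3,e_4)-p(d+1-p)\}.
\]
\end{thm}

The proof of Theorem \ref{thm:main} in \cite{bo}, which is the only earlier
one we know of, uses the stable reduction of Galois covers, Wewers' lifting
formula, formal patching, admissible covers and the classification of
$2$-transitive groups. We use only the results of Grothendieck and of Liu
and Osserman, both of which are also inputs to \cite{bo}. The three-point
count and the good degeneration statement obtained along the way in
\cite{bo} (Theorems 1.2 and 1.3 there) are not needed, and we do not reprove
them.

Our substitution is built from the operation $f\mapsto x^p/f$, which is due
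to Osserman (\cite{os1}, Lemma 5.2). It replaces two of the indices $e_i$ by
$p-e_i$. It keeps the ramification points fixed but moves the branch points,
and Osserman used it, also repeatedly, to count maps with given ramification
points. The work closest to ours is that of Bouw and Zapponi (\cite{bz},
Section 3). They apply the operation once to a four-point cover having an
index equal to $p-1$, obtain a three-point cover with a marked unramified
point, and follow the motion of the branch point. In this way they obtain
the formula of Theorem \ref{thm:general} for such types (\cite{bz},
Propositions 3.2 and 3.7), and they also study the special values of
$\lambda$. What we add is that applying the operation to one pair of points
and then to the other pair returns the branch points to their original
position. This parallels a known fact about rank-$2$ parabolic bundles on
$\PP^1$ with four marked points, namely that Hecke modifications at pairs of
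points act on the moduli space through a Klein four-group (see \cite{efk},
Section 5).

Section \ref{sec:small} recalls the count in degree less than $p$, and
Section \ref{sec:comp} constructs the substitution. Theorems \ref{thm:main}
and \ref{thm:sharp} are proved in Section \ref{sec:main}. Section
\ref{sec:higher}, on which they do not depend, treats Theorem
\ref{thm:general}.

\section{The situation in degree less than $p$}\label{sec:small}

We first state the two results that we quote, and then put them in the form
in which they will be used. The first combines Lemma 2.1 and Theorem 4.2 of
\cite{lo}.

\begin{thm}[Liu--Osserman]\label{thm:lo}
Suppose that $2\leq e_i\leq d$ and $\sum_{i=1}^r(e_i-1)=2d-2$. Then
$h(d;e_1,\dots,e_r)$ equals $1$ if $r=3$, and equals $\min_i e_i(d+1-e_i)$
if $r=4$.
\end{thm}

The second follows from the description of the prime-to-$p$ fundamental
group in \cite{sga1}, Expos\'e XIII, Corollaire 2.12, because $S_d$ has
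order prime to $p$ when $d<p$.

\begin{thm}[Grothendieck]\label{thm:groth}
If $d<p$, then for any distinct $Q_1,\dots,Q_r\in\PP^1(k)$ the number of
covers of type $(d;e_1,\dots,e_r)$ over $k$ branched at the $Q_i$ is
$h(d;e_1,\dots,e_r)$.
\end{thm}

Since $p-e_i$ may equal $1$, our notation has to allow marked points which
are unramified.

\begin{defn}\label{def:H}
A {\em quadruple of degree $d$} is a tuple of integers
$\be=(e_1,e_2,e_3,e_4)$ with $1\leq e_i<p$ and $\sum_i e_i=2d+2$. For
$\mu,\lambda\in k\setminus\{0,1\}$, let $\cH_{\mu,\lambda}(\be)$ be the set
of separable functions $f\in k(x)$ which send
\[
0\mapsto 0,\qquad 1\mapsto 1,\qquad \mu\mapsto\lambda,\qquad
\infty\mapsto\infty
\]
with ramification indices $e_1,e_2,e_3,e_4$ respectively, and which are
unramified elsewhere. We put
\[
n_\lambda(\be)=\sum_{\mu\in k\setminus\{0,1\}}|\cH_{\mu,\lambda}(\be)|.
\]
\end{defn}

Such functions have degree $d$, by the Riemann--Hurwitz formula. Three
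distinct points of $\PP^1$ can be moved to $0,1,\infty$ in exactly one way.
Hence $n_\lambda(\be)$ counts isomorphism classes of genus-$0$ covers with
marked points of indices $e_1,\dots,e_4$ above $0,1,\lambda,\infty$ and no
other ramification. If all $e_i\geq 2$, the cover determines the marking,
and $n_\lambda(\be)$ is the number of covers of type $(d;e_1,\dots,e_4)$
branched at $(0,1,\lambda,\infty)$.

\begin{lem}\label{lem:small}
Let $\be$ be a quadruple of degree $d<p$ with all $e_i\leq d$. Then
$n_\lambda(\be)=\min_i e_i(d+1-e_i)$ for every
$\lambda\in k\setminus\{0,1\}$.
\end{lem}

\begin{proof}
If all $e_i\geq 2$, combine Theorems \ref{thm:lo} and \ref{thm:groth}.
Otherwise the minimum equals $d$. If exactly one $e_i$ is $1$, the same
theorems give a unique underlying three-point cover. Its automorphisms fix
three points and so are trivial, and there are $d$ choices for the
unramified marked point. If two of the $e_i$ are $1$, the other two equal
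$d$, so the cover is $x\mapsto x^d$ in suitable coordinates. Its $d$
automorphisms act freely on the $d^2$ choices of marking, leaving $d$
classes.
\end{proof}

\section{Complementary ramification}\label{sec:comp}

The {\em complement} of a quadruple $\be$ of degree $d$ is the quadruple
$\be^*$ with entries $e_i^*=p-e_i$. Its degree is $2p-2-d$. In this section
we pass from $\be$ to $\be^*$ without changing $\mu$ or $\lambda$. We need
two operations, of which the first is Osserman's.

\begin{lem}\label{lem:moves}
Let $\be$ be a quadruple and let $\mu,\lambda\in k\setminus\{0,1\}$.
\begin{itemize}
\item[(a)] If $\lambda\neq\mu^p$, then $f\mapsto x^p/f$ is a bijection
\[
\cH_{\mu,\lambda}(e_1,e_2,e_3,e_4)\longrightarrow
\cH_{\mu,\,\mu^p/\lambda}(e_1^*,e_2,e_3,e_4^*).
\]
\item[(b)] Put $\sigma_t(x)=(x-t)/(x-1)$. Then
$f\mapsto\sigma_\lambda\circ f\circ\sigma_\mu$ is a bijection
\[
\cH_{\mu,\lambda}(e_1,e_2,e_3,e_4)\longrightarrow
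\cH_{\mu,\lambda}(e_3,e_4,e_1,e_2).
\]
\end{itemize}
\end{lem}

\begin{proof}
For (a), the function $g=x^p/f$ has a zero of order $p-e_1$ at $0$ and a
pole of order $p-e_4$ at $\infty$; in particular it is separable. Moreover,
$g(1)=1$ and $g(\mu)=\mu^p/\lambda\neq 0,1$. Let $a\neq 0,\infty$ be any
other point, and let $e<p$ be the ramification index of $f$ at $a$. We claim
that $g$ also has index $e$ at $a$. If $a$ is a zero or pole of $f$, this
holds because $\ord_a g=-\ord_a f$. Otherwise
\[
g-g(a)=a^p\Bigl(\frac1f-\frac1{f(a)}\Bigr)+\frac{(x-a)^p}{f},
\]
and the two terms vanish at $a$ to orders $e$ and $p$, which proves the
claim. So $g$ lies in the stated set. As $\mu^p/\lambda\neq\mu^p$, the same
operation is defined on that set, and it gives the inverse map.

Part (b) holds because, for $t\neq 0,1$, the map $\sigma_t$ is an involution
of $\PP^1$ which exchanges $0$ with $t$ and $1$ with $\infty$.
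\end{proof}

The operation in (a) changes the branch point by the involution
$\lambda\mapsto\mu^p/\lambda$. Using it twice therefore restores $\lambda$.

\begin{prop}\label{prop:dual}
Let $\be$ be a quadruple, and let $\mu,\lambda\in k\setminus\{0,1\}$ with
$\lambda\neq\mu^p$. Then $\cH_{\mu,\lambda}(\be)$ and
$\cH_{\mu,\lambda}(\be^*)$ are in bijection.
\end{prop}

\begin{proof}
Put $\lambda'=\mu^p/\lambda$. Then $\lambda'\neq 0,1,\mu^p$ and
$\mu^p/\lambda'=\lambda$, so Lemma \ref{lem:moves} gives bijections
\begin{align*}
\cH_{\mu,\lambda}(e_1,e_2,e_3,e_4)
&\xrightarrow{\text{(a)}}\cH_{\mu,\lambda'}(e_1^*,e_2,e_3,e_4^*)
\xrightarrow{\text{(b)}}\cH_{\mu,\lambda'}(e_3,e_4^*,e_1^*,e_2)\\
&\xrightarrow{\text{(a)}}\cH_{\mu,\lambda}(e_3^*,e_4^*,e_1^*,e_2^*)
\xrightarrow{\text{(b)}}\cH_{\mu,\lambda}(e_1^*,e_2^*,e_3^*,e_4^*).
\qedhere
\end{align*}
\end{proof}

\begin{rem}
As an illustration, take $p$ odd and $\be=(p-2,1,1,p-2)$. The only function
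with this ramification is $x^{p-2}$, and $\mu$ is any of the $p-2$ solutions
of $\mu^{p-2}=\lambda$. The corresponding cover $f$ of type
$(p;2,p-1,p-1,2)$ is given by
\[
\frac{f-\lambda}{f-1}=\frac{(x-\mu)^{p-1}(x+1)}{(x-1)^{p-1}(x+\mu)}.
\]
For general $\lambda$ we find $p-2$ covers, compared with $2p-2$ over $\CC$.
The excluded case $\lambda=\mu^p$ is $\mu=\lambda=-1$, where the right-hand
side becomes inseparable.
\end{rem}

\section{Proof of the main result}\label{sec:main}

For given $\lambda$, Proposition \ref{prop:dual} covers every $\mu$ except
the $p$th root of $\lambda$. At that value $f$ agrees with $x^p$ at all four
marked points, and we can determine it by comparing degrees.

\begin{lem}\label{lem:frob}
Let $\ba=(a_1,a_2,a_3,a_4)$ be a quadruple of degree $d$, let
$\mu\in k\setminus\{0,1\}$, and put $N=x^{a_1}(x-1)^{a_2}(x-\mu)^{a_3}$.
\begin{itemize}
\item[(a)] If $d>p-2$, then $\cH_{\mu,\mu^p}(\ba)$ is empty.
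\item[(b)] If $d=p-2$ and the coefficient of $x^{p-1}$ in $N$ is nonzero,
then $\cH_{\mu,\mu^p}(\ba)$ is empty.
\item[(c)] If $d=p-2\geq a_4$ and this coefficient is zero, then
$\cH_{\mu,\mu^p}(\ba)$ has exactly one element.
\end{itemize}
\end{lem}

Only (a) and (b) are needed for Theorem \ref{thm:main}.

\begin{proof}
Write $x_1,x_2,x_3$ for $0,1,\mu$. Since $x^p-x_i^p=(x-x_i)^p$ and $a_i<p$,
a function $f$ sends $x_i$ to $x_i^p$ with index $a_i$ if and only if
\begin{equation}\label{eq:order}
\ord_{x_i}(x^p-f)=a_i.
\end{equation}
Suppose that $f\in\cH_{\mu,\mu^p}(\ba)$, and write $f=P/Q$ in lowest terms
with $Q$ monic. Then $\deg P=d$ and $\deg Q=d-a_4$. By \eqref{eq:order}, $N$
divides $x^pQ-P$. These two polynomials are monic, of degrees $2d+2-a_4$ and
$p+d-a_4$ respectively. Hence $d\leq p-2$, which proves (a). If $d=p-2$ the
degrees agree, and so
\begin{equation}\label{eq:split}
N=x^pQ-P,\qquad \deg P\leq p-2.
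\end{equation}
Thus $N$ has no term in $x^{p-1}$, which proves (b).

In the situation of (c), exactly one pair $(P,Q)$ satisfies
\eqref{eq:split}, and $Q$ is monic of degree $d-a_4$. It remains to check
that $f=P/Q$ lies in $\cH_{\mu,\mu^p}(\ba)$. Put
\[
W=P'Q-PQ'=NQ'-N'Q.
\]
If $W$ were zero, the residues of $Q'/Q=N'/N$ would give
$\ord_{x_i}Q\equiv a_i\pmod p$. Then $N$ would divide $Q$, which has smaller
degree. So $W\neq 0$. The second expression for $W$ gives
$\ord_{x_i}W\geq a_i-1+\ord_{x_i}Q$, and together with the first it yields
\[
2d-1-a_4=\sum_{i=1}^3(a_i-1)\leq\deg W\leq\deg P+\deg Q-1\leq 2d-1-a_4.
\]
Equality holds throughout. Therefore $\deg P=d$, no $x_i$ is a zero of $Q$,
and $W$ has no zeros outside $\{x_1,x_2,x_3\}$. A common zero of $P$ and $Q$
would be a zero of $W$, so there is none. It follows that $f$ is separable,
has a pole of order $a_4$ at $\infty$, and is unramified outside
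$\{0,1,\mu,\infty\}$. Finally, \eqref{eq:order} holds because $x^p-f=N/Q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sharp}]
The quadruple $\be$ has degree $p$, and $\be^*$ has degree $p-2$ and entries
at most $p-2$. By Lemma \ref{lem:small}, \eqref{eq:identity} and Theorem
\ref{thm:lo}, for every $\lambda\in k\setminus\{0,1\}$ we have
\[
n_\lambda(\be^*)=\min_i\,(p-e_i)(e_i-1)=h(p;e_1,e_2,e_3,e_4)-p.
\]
Let $\mu_0$ be the $p$th root of $\lambda$. By Proposition \ref{prop:dual},
the sums defining $n_\lambda(\be)$ and $n_\lambda(\be^*)$ agree in every
term with $\mu\neq\mu_0$. By Lemma \ref{lem:frob}(a), the set
$\cH_{\mu_0,\lambda}(\be)$ is empty. Hence
\[
n_\lambda(\be)=h(p;e_1,e_2,e_3,e_4)-p-|\cH_{\mu_0,\lambda}(\be^*)|.
\]
By Lemma \ref{lem:frob}(b) and (c), the last set is empty if
$c(\mu_0)\neq0$, and has one element if $c(\mu_0)=0$. Since
$c(\mu_0)^p=c(\lambda)$, this is the formula of Theorem \ref{thm:sharp}.

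Finally, the polynomial defining $c$ has degree $(p-1)+(e_4-1)$ in $x$, so
\[
c(t)=(-1)^{e_4-1}\sum_{i+j=e_4-1}\binom{p-e_2}{i}\binom{p-e_3}{j}t^j.
\]
As $(p-e_2)+(p-e_3)=e_1+e_4-2\geq e_4-1$, some term has $0\leq i\leq p-e_2$
and $0\leq j\leq p-e_3$. Its binomial coefficients are prime to $p$, so
$c\neq 0$. Thus $c(\lambda)\neq 0$ for all but finitely many $\lambda$, and
in particular for generic $\lambda$. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Remark 8.3 of \cite{bo} is phrased in terms of the polynomial (4.5) of that
paper. Up to sign, this is the coefficient $\tilde c(t)$ of $x^{p-1}$ in
$x^{e_1-1}(x-1)^{e_2-1}(x-t)^{e_3-1}$. It has the same zeros as $c$ in
$k\setminus\{0,1\}$. Indeed, suppose that $c(\mu)=0$, and put
$D=x(x-1)(x-\mu)$. The proof of Lemma \ref{lem:frob}(c), with $\ba=\be^*$,
shows that $W=\gamma N/D$ for some $\gamma\in k^\times$. The polynomial
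$D^pQ/N$ therefore has derivative
\[
D^pW/N^2=\gamma\,x^{e_1-1}(x-1)^{e_2-1}(x-\mu)^{e_3-1}.
\]
A derivative has no term in $x^{p-1}$, so $\tilde c(\mu)=0$. The converse
follows on replacing each $e_i$ by $p+1-e_i$, which exchanges $c$ and
$\tilde c$.
\end{rem}

\section{Covers of higher degree}\label{sec:higher}

When $d>p$, the complement has degree less than $p-2$, and Lemma
\ref{lem:frob} says nothing about it. For generic $\lambda$ we can use the
following instead. Its proof is the standard infinitesimal rigidity of tame
covers with fixed branch points, written out for polynomials.

\begin{lem}\label{lem:rigid}
If $\mu\in k$ is transcendental over $\FF_p$, then $\cH_{\mu,\mu^p}(\ba)$ is
empty for every quadruple $\ba$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $\ba$, and suppose that $P/Q$ is an element, in
lowest terms with $Q$ monic. Let $L\subset k$ be the field generated by
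$\mu$ and the coefficients of $P$ and $Q$. It is finitely generated and
transcendental over $\FF_p$, so it has a nonzero derivation $\partial$.
Extend $\partial$ to $L[x]$ by $\partial x=0$, and put
$V=Q\,\partial P-P\,\partial Q$. Then $\deg V\leq 2d-a_4$.

Since $\partial(\mu^p)=0$, replacing $P$ by $P-Q$ or by $P-\mu^pQ$ does not
change $V$. These three polynomials are divisible by $x^{a_1}$,
$(x-1)^{a_2}$ and $(x-\mu)^{a_3}$ respectively. Hence $V$ is divisible by
$x^{a_1}(x-1)^{a_2}(x-\mu)^{a_3-1}$, which has degree $2d+1-a_4$, and so
$V=0$. Thus $Q$ divides $\partial Q$. As $Q$ is monic, we get
$\partial Q=0$, and then $\partial P=0$.

Now write $P-\mu^pQ=(x-\mu)^{a_3}R$ with $R(\mu)\neq 0$. Applying
$\partial$ gives $(x-\mu)\,\partial R=a_3R\,\partial\mu$, and setting
$x=\mu$ shows that $\partial\mu=0$. So $\partial$ vanishes on $L$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
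Enlarging $k$ if necessary, take $\lambda$ generic, and in particular
transcendental over $\FF_p$. Proposition \ref{prop:dual} and Lemma
\ref{lem:rigid} give
\[
h_p(d;e_1,e_2,e_3,e_4)=n_\lambda(\be)=n_\lambda(\be^*).
\]
The complement has degree $d^*=2p-2-d<p$, and
\[
e_i^*(d^*+1-e_i^*)=e_i(d+1-e_i)-p(d+1-p).
\]
By Theorem \ref{thm:lo}, the least of these four numbers is
$m=h(d;e_1,e_2,e_3,e_4)-p(d+1-p)$. If $m>0$, then all $e_i^*\leq d^*$, and
$n_\lambda(\be^*)=m$ by Lemma \ref{lem:small}. If $m\leq 0$, then some index
$e_i^*$ exceeds the degree $d^*$, and so $n_\lambda(\be^*)=0$.
\end{proof}

\begin{rem}
In particular, covers as in Theorem \ref{thm:general} with generic branch
points exist exactly when $e_i>d+1-p$ for all $i$. This recovers Osserman's
criterion (\cite{os2}, Example 4.5).
\end{rem}

\begin{thebibliography}{9}

\bibitem{bo}
I.~I. Bouw and B.~Osserman, \emph{Some $4$-point Hurwitz numbers in positive
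characteristic}, Trans. Amer. Math. Soc. \textbf{363} (2011);
arXiv:0906.1793. Numbering follows the arXiv version.

\bibitem{bz}
I.~I. Bouw and L.~Zapponi, \emph{Existence of covers with fixed ramification
in positive characteristic}, arXiv:1206.1262.

\bibitem{efk}
P.~Etingof, E.~Frenkel, and D.~Kazhdan, \emph{Analytic Langlands
correspondence for $PGL_2$ on $\PP^1$ with parabolic structures over local
fields}, arXiv:2106.05243.

\bibitem{sga1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
(SGA~1)}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem{lo}
F.~Liu and B.~Osserman, \emph{The irreducibility of certain pure-cycle
Hurwitz spaces}, Amer. J. Math. \textbf{130} (2008); arXiv:math/0609118.

\bibitem{os1}
B.~Osserman, \emph{Rational functions with given ramification in
characteristic $p$}, Compos. Math. \textbf{142} (2006); arXiv:math/0407445.

\bibitem{os2}
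B.~Osserman, \emph{Linear series and the existence of branched covers},
Compos. Math. \textbf{144} (2008); arXiv:math/0507096.

\end{thebibliography}

\end{document}
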